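\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Im}{\mathrm{Im}}

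\begin{document}
\title{Linear Independence of Hasse Invariants of Newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Neururer expect that a holomorphic modular form cannot have its $p$-th Fourier coefficient divisible by $p$ for all large primes $p$. For new cusp forms, this says that the sequences $(a_f(p) \bmod p)_p$ attached to the newforms $f$ are linearly independent. For every even weight and every $d$, we prove this independence for 100\% of the $d$-tuples of newforms, as the level runs through the squares of square-free integers. We also show that in level $\ell^2$ these sequences span a space of dimension $\gg \sqrt{\ell}/\log \ell$. The proof uses the overconvergence of Eichler integrals at the primes whose square divides the level.
\end{abstract}

\maketitle

\section{Introduction.}
Let $f = \sum_n a_f(n) q^n$ be a modular form with integral Fourier coefficients, possibly with poles, where $q := e^{2\pi i z}$ and $z$ lies in the upper half-plane $\Hc$. One calls $f$ \emph{magnetic} if
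\begin{equation}
\label{eq:magnetic}
n \mid a_f(n) \text{ for all } n \in \Nb.
\end{equation}
In \cite{LN}, Li and Neururer proved that a meromorphic form of weight 4 found by Broadhurst and Zudilin \cite{BZ} is magnetic, and more examples have appeared since (see e.g.\ \cite{PZ}). All of them have poles. Li and Neururer asked whether poles are necessary. They expected much more, namely that a non-constant holomorphic form cannot even satisfy
\begin{equation}
\label{eq:weak}
p \mid a_f(p) \text{ for all sufficiently large primes } p.
\end{equation}

For a newform, \eqref{eq:weak} says that there are only finitely many ordinary primes. In weights 2 and 3 this can be excluded because the eigenvalues are small (see \cite{Gee}). In higher weight, Calegari, Dimitrov and Tang \cite[\S 15.5]{CDT} related the problem to the denominators of Eichler integrals. Very recently, Wang, Yi and Zhang \cite{WYZ} proved that the ordinary primes of Ramanujan's $\Delta$ have lower density greater than $1/500$.

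For a form that is not an eigenform, \eqref{eq:weak} is a condition of another kind. It is a linear relation between the eigenvalues of different newforms, modulo a varying prime. There is no visible reason for the Hecke operators to preserve it, and it does not bound the denominators of $\sum a_f(n)q^n/n$. The existence of ordinary primes does not exclude, for example, that two newforms satisfy $a_f(p) \equiv a_g(p) \bmod p$ for every $p$, or that $a_f(p) \equiv 1 \bmod p$ for every $p$. Such relations are the subject of this paper.

For $\alpha \in \Qbar$, we write $p \mid \alpha$ if $\alpha/p$ is integral at every place above $p$. Let $\Ac$ be the $\Qbar$-vector space of sequences $(\alpha_p)_p$ of algebraic numbers indexed by the primes, modulo those for which $p \mid \alpha_p$ outside a set of primes of natural density zero. In analogy with elliptic curves, we call
\[
H(f) := (a_f(p))_p \in \Ac
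\]
the \emph{Hasse invariant} of a form $f$ with algebraic coefficients. Condition \eqref{eq:weak} implies $H(f) = 0$.

The expectation of Li and Neururer needs a restriction. Any form $f(2z)$ satisfies \eqref{eq:weak}. So does the difference of two Eisenstein series of weight $k \ge 2$ with coefficients $\sum_{e \mid n} \psi(e) e^{k-1}$ for different characters $\psi$. After removing oldforms and Eisenstein series, one is led to the following statement. Throughout, $k \ge 2$ is even, and a newform of level $N$ is a normalized cuspidal newform of weight $k$ on $\Gamma_0(N)$.

\begin{conj}
\label{conj:main}
The Hasse invariants of the newforms of level $N$ are linearly independent over $\Qbar$.
\end{conj}

For $k = 2$ this is easy. All conjugates of $a_h(p)$ are $O(\sqrt{p})$ for a cusp form $h$, so $p \mid a_h(p)$ forces $a_h(p) = 0$ for large $p$, and Rankin--Selberg theory applies. For elliptic curves, there are also transcendence results on the sequence $(a_p \bmod p)_p$ by Luca and Zudilin \cite{LZ} and by Matsusaka and Seki \cite{MS}. For $k \ge 4$ the eigenvalues are typically much larger than $p$, and the argument by size is not available. Our first result holds in every even weight.

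\begin{thm}
\label{thm:almostall}
Let $N$ be the square of a sufficiently large square-free integer. Let $d \in \Nb$, and let $B \subset \Ac$ be any subspace of dimension at most $d$. Among all $d$-tuples $(f_1, \dots, f_d)$ of newforms of level $N$, the proportion for which $H(f_1), \dots, H(f_d)$ are linearly dependent modulo $B$ is
\[
O_k\left( d \log(2d)\, \frac{(\log\log N)^2}{\log N} \right).
\]
\end{thm}

Take $B = 0$ and fix $d$. Then for 100\% of the $d$-tuples, \emph{every} non-zero form $h$ in the $\Qbar$-span of $f_1, \dots, f_d$ has $p \nmid a_h(p)$ on a set of primes of positive upper density. In particular, the expectation of Li and Neururer holds on that span. The case $d = 2$ is a multiplicity one theorem modulo the varying prime $p$ for almost all pairs. Taking for $B$ the constant sequences, we see that for almost all $f$ there is no $c \in \Qbar$ with $a_f(p) \equiv c \bmod p$ for all large $p$.

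Theorem \ref{thm:almostall} follows from an explicit lower bound for the dimension of the span of any set of Hasse invariants, in the spirit of the theorem of Ball and Rivoal on odd zeta values \cite{BR}. For an arbitrary level $N$, put
\begin{equation}
\label{eq:muQ}
\mu := [\SL_2(\Zb) : \Gamma_0(N)], \qquad Q := \prod_{\ell \ge 5 \text{ prime},\ \ell^2 \mid N} \ell.
\end{equation}

\begin{thm}
\label{thm:main}
Let $\Fc$ be a set of $r$ newforms of level $N$, and let $b$ be the dimension of the subspace of $\Ac$ spanned by their Hasse invariants. If
\[
\lambda := \frac{6 r \log Q}{(k-1)\mu} \ge 2,
\]
then
\[
b + 1 \ge \frac{e^{\lambda - 8}}{\lambda\, k^{12/\mu}}.
\]
\end{thm}

The space of cusp forms has dimension about $(k-1)\mu/12$. So a proportion $\rho$ of it contributes roughly $Q^{\rho/2}$ independent Hasse invariants at least.

\begin{cor}
\label{cor:sqrt}
For large primes $\ell$, the Hasse invariants of the newforms of level $\ell^2$ span a space of dimension $\gg_k \sqrt{\ell}/\log \ell$. This remains true after discarding any $\ell^2/\log \ell$ of the newforms.
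\end{cor}

To prove Theorem \ref{thm:main}, we apply the product formula to a determinant of Fourier coefficients of products of modular forms with antiderivatives $\sum a_h(n) q^n/n$. This scheme, including the use of Shidlovsky's lemma and of the divisibility of the determinant by a fixed prime, is the one used for $\Delta$ at the prime $2$ in \cite{WYZ}. The use of overconvergent Eichler integrals in Diophantine problems goes back to Calegari \cite{Cal}.

Our difficulty is that the hypothesis removes few denominators, and we deal with it as follows. We work linearly in a large number $s$ of antiderivatives. Their denominators at a prime $p$ then sit in a matrix of small rank, so that in suitable units their total cost is about $\log s$ instead of $s$. If the Hasse invariants span only $b$ dimensions, then a good choice of the antiderivatives lowers this cost to about $\log b$. On the other side, a theorem of Coleman makes all the antiderivatives nearly overconvergent at each $\ell \mid Q$ with a known radius. In the same units, this gains about $\lambda$.

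\begin{rmk}
Our results fall short of Conjecture \ref{conj:main}. They do not decide it for any prescribed pair of newforms, and they are empty for square-free levels, where $Q = 1$. They also do not address the conjecture that the ordinary primes of a non-CM newform have density one.
\end{rmk}

\begin{question}
Does the span of the Hasse invariants of the newforms of level one have unbounded dimension as the weight grows?
\end{question}

In section \ref{sec:prelim}, we prove a zero estimate for antiderivatives of cusp forms and describe them $\ell$-adically. In section \ref{sec:det}, we estimate the determinant at every place and deduce the results above.

\section{Preliminaries.}
\label{sec:prelim}

We write $M_w(N)$ and $S_w(N)$ for the spaces of holomorphic modular forms and cusp forms of weight $w$ on $\Gamma_0(N)$. The valence formula gives
\begin{equation}
\label{eq:dim}
\dim S_w(N) \le \frac{w\mu}{12}, \qquad \dim M_w(N) \le \frac{w \mu}{12} + 1 \qquad (w \ge 0).
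\end{equation}
Let $E_w$ be the Eisenstein series of level one with constant term $1$, let $j = E_4^3/\Delta$, and let $\theta := q \frac{d}{dq}$. The \emph{antiderivative} of $h \in S_k(N)$ is
\[
L_h := \sum_{n \ge 1} \frac{a_h(n)}{n} q^n.
\]

\subsection{Quasimodular Forms.}
\label{subsec:quasi}
The Serre derivative $\partial G := \theta G - \frac{w}{12} E_2 G$ takes forms of weight $w$ to forms of weight $w + 2$. Since $\theta E_2 = (E_2^2 - E_4)/12$, we have
\begin{equation}
\label{eq:theta}
\theta(E_2^t G) = \frac{w - t}{12} E_2^{t+1} G + E_2^t\, \partial G - \frac{t}{12} E_2^{t-1} E_4 G
\end{equation}
when $G$ has weight $w - 2t$.

Let $\Kc$ be the field of modular functions on $\Gamma_0(N)$. Put $x := 1/j = q + O(q^2)$, so that $\Cb((x)) = \Cb((q))$. The functions $j(Nz)^\nu$ with $0 \le \nu < \mu$ are a basis of $\Kc$ over $\Cb(x)$. Let $\Qc$ be the set of sums
\[
\sum_{t = 0}^{k-2} E_2^t G_t,
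\]
where $G_t$ is a meromorphic modular form of weight $k - 2 - 2t$ on $\Gamma_0(N)$. The $G_t$ are determined by the sum, and $\Qc$ is a $\Kc$-vector space of dimension $k-1$. The derivation
\[
\Dc := x \frac{d}{dx} = \frac{E_4}{E_6}\, \theta
\]
preserves $\Kc$. It also preserves $\Qc$, because the first term in \eqref{eq:theta} vanishes for $t = w = k-2$. Moreover, $\Dc L_h = h E_4/E_6 \in \Qc$ for every $h \in S_k(N)$.

\begin{lemma}
\label{lemma:indep}
If $h_1, \dots, h_s \in S_k(N)$ are linearly independent over $\Cb$, then $L_{h_1}, \dots, L_{h_s}$ are linearly independent over $\Kc$ modulo $\Qc$.
\end{lemma}

\begin{proof}
Otherwise, take a relation $\sum c_i L_{h_i} \in \Qc$ with $c_i \in \Kc$ having as few non-zero terms as possible, and with one $c_i$ equal to $1$. Applying $\Dc$ gives the shorter relation $\sum (\Dc c_i) L_{h_i} \in \Qc$. So all $c_i$ are constant, and $L_h \in \Qc$ for some non-zero $h \in S_k(N)$.

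If $G$ is meromorphic of weight $2-k$, then \eqref{eq:theta} shows that $\theta^{k-2} G$ lies in $\Qc$, and that its coefficient of $E_2^{k-2}$ is $G$ times the non-zero constant $\prod_{i=0}^{k-3} \frac{2-k+i}{12}$. We can therefore choose $G$ so that $F := L_h - \theta^{k-2} G$ has no term in $E_2^{k-2}$. If $F$ were non-zero of degree $t < k-2$ in $E_2$, then $\theta F$ would have degree $t+1$ by \eqref{eq:theta}. But $\theta F = h - \theta^{k-1} G$ is modular by Bol's identity. Hence $F = 0$ and $h = \theta^{k-1} G$.

By Bol's identity again, a pole of $G$ in $\Hc$ or at any cusp would give a pole of $h$. So $G$ is holomorphic of weight $2 - k \le 0$. It is then constant, and $h = 0$, a contradiction.
\end{proof}

\subsection{A Zero Estimate.}
\label{subsec:zero}
We use Shidlovsky's lemma in the following form (see \cite[Chapter 3]{Shid} or \cite{BB}). Suppose that $y_1, \dots, y_n \in \Cb((x))$ are linearly independent over $\Cb(x)$, and that their $\Cb(x)$-span is stable under $d/dx$. Then there is a constant $C$ such that
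\[
\ord_{x=0} (P_1 y_1 + \dots + P_n y_n) \le nA + C
\]
for all $A \in \Nb$ and all $P_i \in \Cb[x]$ of degree less than $A$, not all zero.

Fix linearly independent forms $h_1, \dots, h_s \in S_k(N)$, and put
\[
m := \mu (s + k - 1), \qquad u := N\mu + k, \qquad g_\nu := \Delta(z)^u j(Nz)^\nu \quad (0 \le \nu < \mu).
\]
The function $\Delta(z)^N j(Nz)$ is holomorphic at all cusps, so $g_\nu \in M_{12u}(N) \cap \Zb[[q]]$. For $A \in \Nb$, consider the $s \mu A$ power series
\begin{equation}
\label{eq:Phi}
\Phi_{a, \nu, i} := E_4^{3(A-a)} \Delta^a g_\nu L_{h_i} \qquad (0 \le a < A,\ 0 \le \nu < \mu,\ 1 \le i \le s).
\end{equation}

\begin{lemma}
\label{lemma:zero}
There is an integer $C_1$, independent of $A$, such that every non-trivial $\Cb$-linear combination of the series \eqref{eq:Phi} has order at most $mA + C_1$ at $q = 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:indep}, the space $W := \Qc + \sum_i \Kc L_{h_i}$ has dimension $m$ over $\Cb(x)$, and the series $j(Nz)^\nu L_{h_i}$ are part of a basis. We saw above that $W$ is stable under $\Dc$. Since $\Phi_{a, \nu, i} = E_4^{3A} \Delta^u \cdot x^a j(Nz)^\nu L_{h_i}$ and $E_4^{3A}\Delta^u$ has order $u$, the claim follows from Shidlovsky's lemma.
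\end{proof}

\subsection{Overconvergent Modular Forms.}
\label{subsec:oc}
Let $\ell \mid Q$ be a prime, and write $N = \ell^e N_0$ with $\ell \nmid N_0$ and $e \ge 2$. The index $\mu_0$ of $\Gamma_0(N_0)$ satisfies $\mu = \ell^{e-1}(\ell+1)\mu_0$. Put
\begin{equation}
\label{eq:v}
v := \frac{\ell - 1}{\ell^{e-1}(\ell+1)} = \frac{(\ell-1)\mu_0}{\mu}, \qquad v_0 := \frac{1}{\ell^{e-2}(\ell+1)} > v.
\end{equation}
We work over a finite extension $K$ of $\Qb_\ell$ with $\ord_\ell(\ell) = 1$, large enough to contain an element of valuation $v$. For a power series $F$, we write $\ord_\ell F$ for the infimum of the valuations of its coefficients.

For rational $0 < v' < 1$, let $M_w^\dagger(v')$ be the space of $v'$-overconvergent forms of weight $w$ and tame level $\Gamma_0(N_0)$. These are the sections of $\omega^w$ over the locus $\ord_\ell E_{\ell-1} \le v'$ of the modular curve, and we identify them with their $q$-expansions. Let $M_w^\dagger$ be the union over all $v' > 0$. As usual, one adds an auxiliary level prime to $\ell$ to get a fine moduli space, and returns to $\Gamma_0(N_0)$ by taking traces. We need the following facts.

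\begin{enumerate}[(a)]
\item Forms in $M_w(N)$ with coefficients in $K$ lie in $M_w^\dagger(v')$ for every $v' < v_0$. This holds because the canonical subgroup of order $\ell^e$ exists on that locus \cite[\S 3]{Buz}.
\item If $w \ge 2$ and $G \in M^\dagger_w(v)$, then there are a constant $c$ and forms $b_n \in M_{w + n(\ell-1)}(N_0)$ with coefficients in $K$ such that
\[
G = \sum_{n \ge 0} b_n E_{\ell-1}^{-n}, \qquad \ord_\ell b_n \ge nv - c.
\]
This is the Katz expansion \cite[\S 2.6]{Katz}.
\item The Serre derivative is an algebraic differential operator on the modular curve \cite[Appendix 1]{Katz}. Hence it maps $M_w^\dagger(v')$ to $M_{w+2}^\dagger(v')$.
\item The operator $\theta^{k-1}$ maps $M^\dagger_{2-k}$ to $M^\dagger_k$ with finite-dimensional cokernel. More precisely, let $(\mathcal{V}, \nabla)$ be the $(k-2)$-th symmetric power of the relative de Rham cohomology with its Gauss--Manin connection, and view a form $h$ of weight $k$ as a $\mathcal{V}$-valued differential. Then, up to a non-zero constant, the projection $\mathcal{V} \to \omega^{2-k}$ identifies the solutions of $\nabla \sigma = h$ with the solutions of $\theta^{k-1} G = h$. These are results of Coleman \cite[\S\S 4--5]{Col}.
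\end{enumerate}

The next lemma is a standard consequence of (d). We give the proof because the exact radius matters to us.

\begin{lemma}
\label{lemma:oc}
Let $h \in S_k(N)$ have coefficients in $K$, and suppose that $a_h(\ell n) = 0$ for all $n$. Then
\[
L_h = \sum_{t=0}^{k-2} E_2^t G_t \quad \text{with } G_t \in M^\dagger_{k-2-2t}(v).
\]
\end{lemma}

\begin{proof}
The operators $U \colon \sum c_n q^n \mapsto \sum c_{\ell n} q^n$ and $V \colon \sum c_n q^n \mapsto \sum c_n q^{\ell n}$ preserve each $M_w^\dagger$ \cite[Chapter 3]{Katz}. They satisfy $UV = 1$, $U\theta = \ell \theta U$ and $\theta V = \ell V \theta$. So both act on the cokernel in (d), and $U$ is surjective there, hence injective. As $Uh = 0$, we get $h = \theta^{k-1} G$ with $G \in M^\dagger_{2-k}(v')$ for some $v' > 0$.

We claim that $G \in M^\dagger_{2-k}(v)$. Let $\sigma$ be the corresponding solution of $\nabla \sigma = h$. On a supersingular residue disc, the Gauss--Manin connection has a basis $e_1, \dots, e_{k-1}$ of horizontal sections. By (a), we can write $h = \sum e_i \otimes \omega_i$ with analytic differentials $\omega_i$ on the open annulus $0 < \ord_\ell E_{\ell-1} < v_0$ in this disc. The existence of $\sigma$ shows that each $\omega_i$ is exact on a subannulus. Its residue is therefore zero, and termwise integration of its Laurent series gives a primitive on the whole open annulus. After adjusting the constants of integration, these primitives extend $\sigma$. Since $v < v_0$, the claim follows.

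For $k = 2$, we subtract from $G$ its constant term. Then $L_h = \theta^{k-2} G$ in all cases, and the lemma follows from \eqref{eq:theta} and (c).
\end{proof}

\section{Determinants and Hasse Invariants.}
\label{sec:det}
Most of this section is devoted to the following inequality, in which $\mu$ and $Q$ are as in \eqref{eq:muQ}.

\begin{prop}
\label{prop:key}
Let $h_1, \dots, h_s \in S_k(N)$ be linearly independent forms with algebraic coefficients, and let $R$ be an integer with $1 \le R \le s$. Suppose that
\begin{enumerate}[(i)]
\item $a_{h_i}(\ell n) = 0$ for all $i$, all $n$ and all primes $\ell \mid Q$;
\item there is a set $\Ec$ of primes of density zero such that $p \mid a_{h_i}(pn)$ for all $i$, all $1 \le n < R$ and all primes $p \notin \Ec$.
\end{enumerate}
Then, with $m = \mu(s+k-1)$,
\begin{equation}
\label{eq:key}
\frac{6 s \log Q}{(k-1)\mu} \le \left(1 + \frac{k-1}{s}\right)\left(1 + \log \frac{s}{R}\right) + \frac{12 \log m + 20}{\mu}.
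\end{equation}
\end{prop}

\subsection{The Determinant.}
After scaling, we may assume that the coefficients of all $h_i$ are integers in a number field $F$. For large $A \in \Nb$, put
\[
D := \mu A, \qquad T := sD, \qquad X := mA + C_1 = (s+k-1)D + C_1.
\]
Consider the matrix whose $T$ rows consist of the coefficients of $q, q^2, \dots, q^X$ in the series \eqref{eq:Phi}. These series have no constant term, so the matrix has rank $T$ by Lemma \ref{lemma:zero}. Choose an invertible $T \times T$ submatrix $Y$, and put
\[
\delta := \det Y \in F^\times.
\]
We will let $A$ tend to infinity. Until the end of the proof of Proposition \ref{prop:key}, the error terms may depend on everything except $A$.

\begin{lemma}
\label{lemma:arch}
For every embedding of $F$ into $\Cb$,
\[
\log |\delta| \le TA(12 \log m + 8) + O(A \log A).
\]
\end{lemma}

\begin{proof}
Conjugates of cusp forms are cusp forms, so the finitely many functions $g_\nu L_{h_i}$ are bounded on the line $\Im(z) = 1/m$. As $E_4$ has positive coefficients, on this line we have
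\[
|E_4(z)| \le E_4(\sqrt{-1}/m) = m^4 E_4(m\sqrt{-1}) \le m^4 E_4(\sqrt{-1}) < \tfrac{3}{2} m^4.
\]
Also $|\Delta(z)| \le m^6$, because $\Im(z)^6 |\Delta(z)| < 1$ on $\Hc$. By Cauchy's estimate, every entry of $Y$ is $O(e^{2\pi X/m} (4 m^{12})^A)$. Now expand the determinant and use $X/m = A + O(1)$ and $2\pi + \log 4 < 8$.
\end{proof}

\subsection{The Primes Dividing $Q$.}
Here the determinant is highly divisible, because the rows of $Y$ are close to a subspace of small dimension.

\begin{lemma}
\label{lemma:ell}
For every prime $\ell \mid Q$ and every embedding of $F$ into $\Qbar_\ell$,
\[
\ord_\ell \delta \ge \frac{6T^2}{(k-1)\mu} - \frac{12 TA}{\ell^2} + O(A).
\]
\end{lemma}

\begin{proof}
We use the notation of section \ref{subsec:oc}, with $K$ containing the image of $F$. By (i), Lemma \ref{lemma:oc} and fact (a), we can write
\[
g_\nu L_{h_i} = \sum_{t=0}^{k-2} E_2^t G_{\nu, i, t}, \qquad G_{\nu, i, t} \in M^\dagger_{w_t}(v), \qquad w_t := 12u + k - 2 - 2t \ge 2.
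\]
These finitely many forms do not depend on $A$. Choose an integer $c \ge 0$ such that (b) holds for all of them. Then $\ell^c Y$ has integral entries.

For $n \ge 1$, truncate the Katz expansions after the term of index $n$. The series $E_2$, $E_4$, $\Delta$ and $E_{\ell-1}^{\pm 1}$ are $\ell$-integral. So each $\ell^c \Phi_{a, \nu, i}$ differs by a series of valuation at least $nv$ from an integral element of the $K$-vector space
\[
E_{\ell-1}^{-n} \sum_{t=0}^{k-2} E_2^t\, M_{12A + w_t + n(\ell-1)}(N_0).
\]
By \eqref{eq:dim}, the dimension $d_n$ of this space satisfies
\[
d_n \le \alpha + \beta n + C_2, \qquad \alpha := (k-1)\mu_0 A, \qquad \beta := \frac{(k-1)(\ell-1)\mu_0}{12},
\]
with $C_2$ independent of $A$ and $n$.

Thus, modulo the ideal of elements of valuation at least $nv$, the matrix $\ell^c Y$ is congruent to an integral matrix of rank at most $d_n$. Its row module modulo this ideal is then generated by $d_n$ elements. Hence at least $T - d_n$ of its elementary divisors have valuation at least $nv$. Summing over $n$ gives
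\begin{align*}
cT + \ord_\ell \delta &\ge v \sum_{n \ge 1} \max(0, T - \alpha - C_2 - \beta n) \\
&= \frac{v}{2\beta} \max(0, T - \alpha)^2 + O(A) \ge \frac{v}{2\beta} (T^2 - 2T\alpha) + O(A).
\end{align*}
By \eqref{eq:v}, we have $v/(2\beta) = 6/((k-1)\mu)$. The term involving $\alpha$ is therefore $-12TA\mu_0/\mu$, and $\mu_0/\mu \le \ell^{-2}$.
\end{proof}

\subsection{The Other Primes.}
Clearing the denominators of $Y$ row by row would cost $\mathrm{lcm}(1, \dots, X)^T$, whose logarithm is about $sDX$. The following bound is much smaller. Let $o_p$ be the minimum of $\ord_p \delta$ over the embeddings of $F$ into $\Qbar_p$.

\begin{lemma}
\label{lemma:p}
We have
\[
\sum_{p \nmid Q} o_p \log p \ge - DX \left(1 + \log \frac{s}{R}\right) + o(A^2).
\]
\end{lemma}

\begin{proof}
Every entry of $Y$ has valuation at least $-\lfloor \log X/\log p \rfloor$ at $p$. So $o_p \ge 0$ for $p > X$, and the primes $p \le \sqrt{X}$ contribute at least $-T\sqrt{X} \log X = o(A^2)$.

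Let $\sqrt{X} < p \le X$. Modulo $q^{X+1}$, we have
\[
L_{h_i} \equiv \sum_{n \le X,\ p \nmid n} \frac{a_{h_i}(n)}{n} q^n + \frac{1}{p} \sum_{n \le X/p} \frac{a_{h_i}(pn)}{n} q^{pn}.
\]
Both sums are $p$-integral, since $X/p < p$. Accordingly $Y = Y_0 + p^{-1} Y_1$ with $p$-integral matrices $Y_0$ and $Y_1$. Whatever the value of $i$, each row of $Y_1$ is a linear combination of the coefficient vectors of the series
\[
E_4^{3(A-a)} \Delta^a g_\nu\, q^{pn} \qquad (0 \le a < A,\ 0 \le \nu < \mu,\ 1 \le n \le X/p).
\]
Hence $Y_1$ has rank at most $DX/p$. The polynomial $\det(Y_0 + Z Y_1)$ in $Z$ has $p$-integral coefficients, and its degree is at most the rank of $Y_1$. Therefore
\[
o_p \ge -\min(T, DX/p).
\]
If moreover $p > X/R$ and $p \notin \Ec$, then every $n \le X/p$ is less than $R$. In this case $p^{-1} Y_1$ is $p$-integral by (ii), and $o_p \ge 0$.

So the primes $\sqrt{X} < p \le X$ contribute at least
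\[
- T \sum_{p \le X/s} \log p \; - \; DX \sum_{X/s < p \le X/R} \frac{\log p}{p} \; - \; T \sum_{p \le X,\ p \in \Ec} \log p.
\]
By the prime number theorem, the three sums are $X/s + o(A)$, $\log(s/R) + o(1)$ and $o(A)$ respectively. Since $TX/s = DX$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By the product formula, $\sum_p o_p \log p$ is at most the average of $\log|\delta|$ over the complex embeddings of $F$. We insert Lemmas \ref{lemma:arch}, \ref{lemma:ell} and \ref{lemma:p}, and use $\sum_{\ell} \ell^{-2} \log \ell < 1$. This gives
\[
\frac{6T^2 \log Q}{(k-1)\mu} \le DX\left(1 + \log \frac{s}{R}\right) + TA(12 \log m + 20) + o(A^2).
\]
Recall that $T = sD$, $A = D/\mu$ and $X = (s+k-1)D + O(1)$. Dividing by $sD^2$ and letting $A \to \infty$, we obtain \eqref{eq:key}.
\end{proof}

\subsection{Newforms.}
It remains to turn linear relations between Hasse invariants into forms satisfying (ii). This uses the multiplicativity of the coefficients of a newform.

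\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
R := \left\lceil \frac{r}{\lambda(b+1)} \right\rceil, \qquad s := r - b(R-1).
\]
Then $r \ge s \ge r(1 - 1/\lambda) \ge r/2$. In particular $1 \le R \le \lceil r/2 \rceil \le s$, and $s/R \le \lambda(b+1)$.

For $(c_f) \in \Qbar^{\Fc}$, consider the equations
\begin{equation}
\label{eq:linear}
\sum_{f \in \Fc} c_f\, a_f(n) H(f) = 0 \text{ in } \Ac \qquad (1 \le n < R).
\end{equation}
Each of them takes place in a space of dimension $b$, so there are at least $s$ linearly independent solutions. Let $h_1, \dots, h_s$ be the corresponding forms $h = \sum c_f f$. They are linearly independent, because distinct newforms are.

A newform of level $N$ has $a_f(\ell n) = 0$ for all $n$ whenever $\ell^2 \mid N$ \cite[Theorem 3]{AL}. So the $h_i$ satisfy (i). For a prime $p \ge R$ and $1 \le n < R$, we have
\[
a_h(pn) = \sum_{f \in \Fc} c_f\, a_f(n)\, a_f(p).
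\]
By \eqref{eq:linear}, this is divisible by $p$ outside a set of primes of density zero. Only finitely many pairs $(h_i, n)$ are involved, so (ii) holds as well.

Put $y := \log(\lambda(b+1))$. The left side of \eqref{eq:key} is $\lambda s/r \ge \lambda - 1$, and Proposition \ref{prop:key} gives
\begin{equation}
\label{eq:almost}
\lambda - 1 \le 1 + y + \frac{(k-1)(1+y)}{s} + \frac{12 \log m + 20}{\mu}.
\end{equation}
We have to show that $y \ge \lambda - 8 - \frac{12}{\mu}\log k$, so we may assume $y < \lambda$. Since $\lambda \ge 2$, we have $Q \ge 5$ and $\mu \ge \prod_{\ell \mid Q} \ell(\ell+1) \ge \max(30, Q^2)$. Therefore
\[
\frac{(k-1)(1+y)}{s} \le \frac{2(k-1)}{r} \cdot \frac{3\lambda}{2} = \frac{18 \log Q}{\mu} \le \frac{18 \log 5}{25} < 2.
\]
By \eqref{eq:dim}, we have $s + k - 1 \le k\mu$ and thus $m \le k\mu^2$. As $\mu \ge 30$,
\[
\frac{12 \log m + 20}{\mu} \le \frac{12 \log k}{\mu} + \frac{24 \log \mu + 20}{\mu} < \frac{12 \log k}{\mu} + 4.
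\]
Substituting these two bounds into \eqref{eq:almost} finishes the proof.
\end{proof}

For the remaining statements, we need the number $r_N$ of newforms of level $N$. When $N$ is the square of a square-free integer, Martin's formula \cite[Theorem 1]{Mar} gives
\begin{equation}
\label{eq:count}
r_N = \frac{k-1}{12}\, N \prod_{\ell \mid N} \left(1 - \frac{1}{\ell} - \frac{1}{\ell^2}\right) + O_k(\sqrt{N}).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:sqrt}]
Here $Q = \ell$ and $\mu = \ell(\ell+1)$. By \eqref{eq:count}, the number of newforms that we keep is $\frac{k-1}{12}\ell^2 + O_k(\ell^2/\log \ell)$. So $\lambda = \frac{1}{2} \log \ell + O_k(1)$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almostall}]
We have $Q \ge \sqrt{N}/6$, so $Q > 1$ and $\mu \ge 30$ for large $N$. Since $\log \lambda \le \lambda/2$, Theorem \ref{thm:main} implies
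\[
\lambda \le 2\log(b+1) + 16 + \log k
\]
for every set of newforms with $\lambda \ge 2$, and the inequality is trivial when $\lambda < 2$. Hence, for any subspace $B' \subset \Ac$ of dimension at most $2d$, the number of newforms $f$ of level $N$ with $H(f) \in B'$ is at most
\[
\frac{(k-1)\mu}{6 \log Q} \big(2\log(2d+1) + 16 + \log k\big).
\]
By \eqref{eq:count} and Mertens' theorem, $\mu/r_N \ll (\log\log N)^2$. So these newforms make up a proportion
\[
O_k\big(\log(2d) (\log\log N)^2/\log N\big)
\]
of all newforms of level $N$, uniformly in $B'$.

If $H(f_1), \dots, H(f_d)$ are linearly dependent modulo $B$, then for some $i$ the invariant $H(f_i)$ lies in the space $B'$ spanned by $B$ and $H(f_1), \dots, H(f_{i-1})$. We apply the last bound to $f_i$ with the other entries of the tuple fixed, and sum over the $d$ values of $i$.
\end{proof}

\end{document}
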